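\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\Inst}{\operatorname{Instab}}

\begin{document}
\title{Stability and uniqueness in $k$-means clustering}
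\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture of Ben-David, von Luxburg and P\'al predicts that $k$-means clustering is asymptotically stable under resampling exactly when the population problem has a unique solution. It is known for distributions with finite support. We show that it is false in general: a distribution on a countable compact subset of the plane can have two optimal clusterings, of which the empirical solution selects the same one with probability tending to one. We then prove that, under finite variance, this requires two separate degeneracies. As a result, the conjecture holds for all finite-variance distributions that have a density, that live on the line, or whose objective grows quadratically near its minimizers. Finally, we use a renormalized objective to find the exact tail conditions. A well-posed problem with a unique solution is stable if and only if $t^2\PP(\|X\|>t)\to0$, while instability for densities with several solutions follows from no tail bound weaker than finite variance.
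\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A widely used way of choosing the number of clusters is to cluster two independent samples and check whether the answers agree \cite{BEG,LRBB}. Ben-David, von Luxburg and P\'al \cite{BLP} showed that a consistent risk-minimizing procedure passes this test asymptotically if the population problem has a unique solution, and fails it if there are several solutions that are exchanged by a symmetry of the distribution. They conjectured that the symmetry is not needed. Ben-David, P\'al and Simon \cite{BPS} proved this for $k$-means clustering of distributions with finite support, and the resulting dichotomy is commonly quoted for arbitrary distributions on $\R^d$ (see \cite[Section~3.1]{vL}). To our knowledge it has been neither proved nor disproved in that generality. Is $k$-means clustering stable if and only if its population optimum is unique?

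A small example shows what is at stake. Let $k=2$, and let $X$ be uniform on the four points $(\pm1,\pm1)$. The vertical cut and the horizontal cut are both optimal, and neither is preferred by a large sample. We will move a small amount of mass to a sequence of atoms that approach the origin along the diagonals, and adjust the four original atoms slightly. The two cuts remain the only optimal clusterings, but now the empirical solution converges in probability to the vertical one (Example~\ref{ex:atomic}). Two independent runs therefore agree, although the population has a second, entirely different, optimal clustering.

To fix notation, let $X,X_1,X_2,\ldots$ be i.i.d.\ in $\R^d$ with law $\mu$, and let $\sC_k$ be the collection of non-empty subsets of $\R^d$ with at most $k$ points. Following Blanchard, Jaffe and Zhivotovskiy \cite{BJZ}, we measure the quality of $\cC\in\sC_k$ by the \emph{renormalized loss}
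\[
f_\cC(x):=\min_{c\in\cC}\|x-c\|^2-\|x\|^2=\min_{c\in\cC}\big(\|c\|^2-2\langle c,x\rangle\big),
\]
and by the population and empirical \emph{excess distortions}
\[
D(\cC):=\E f_\cC(X),\qquad \bar D_n(\cC):=\frac1n\sum_{i=1}^nf_\cC(X_i).
\]
The function $D$ is defined as soon as $\E\|X\|<\infty$, and it differs from the usual distortion by a constant when $\E\|X\|^2<\infty$. We write $D^*$ for its infimum over $\sC_k$, and $\sM$ for the collection of its minimizers, which we call \emph{optimal sets}. We write $\bar\cC_n$ for an arbitrary measurable choice of a minimizer of $\bar D_n$ over $\sC_k$.

\subsection{Problem statement}

Let $q_\cC(x)$ be the point of $\cC$ nearest to $x$, with ties broken lexicographically. As in \cite{BLP,BPS}, we compare two clusterings by the probability that they disagree about whether two random points belong together:
\[
\rho(\cC,\cC'):=(\mu\otimes\mu)\Big\{(x,y):\one\{q_\cC(x)=q_\cC(y)\}\ne\one\{q_{\cC'}(x)=q_{\cC'}(y)\}\Big\}.
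\]
This is a pseudometric bounded by $1$. If $\bar\cC_n'$ is an independent copy of $\bar\cC_n$, we set
\[
\Inst_n:=\E\,\rho(\bar\cC_n,\bar\cC_n'),
\]
and we call $k$-means clustering \emph{stable} if $\Inst_n\to0$. (The minimal matching distance gives the same notion, since both distances are continuous functions of the $k\times k$ table of intersection masses and have the same zeros.) The conjectured dichotomy consists of two implications:
\begin{itemize}
\item[(i)] if there is exactly one optimal set, then $k$-means clustering is stable;
\item[(ii)] if there are several optimal sets, then $k$-means clustering is not stable.
\end{itemize}
Under finite variance, (i) follows from Pollard's consistency theorem \cite{Pollard}. The main open question is (ii).

\subsection{Main results}

Our main results concern implication (ii) (Section~\ref{sec:several}). First, it is false, already for $k=d=2$ and a countable compact support (Example~\ref{ex:atomic}). Second, under finite variance it can fail only if two things happen together: all optimal sets give the same loss to almost every point, and $D$ fails to grow quadratically near one of them (Theorem~\ref{thm:main}). This proves the conjecture for every finite-variance distribution with a density, and for several other classes, one of which contains the theorem of \cite{BPS} (Corollary~\ref{cor:dichotomy}). For densities we also identify the limit of $\Inst_n$ (Theorem~\ref{thm:limit}). Third, finite variance is the exact tail condition for densities: below any tail with infinite variance there is a density for which (ii) fails (Example~\ref{ex:heavy}).

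Implication (i) has a different threshold (Section~\ref{sec:unique}). If the optimal set is unique and attracts all minimizing sequences, then stability is equivalent to
\begin{equation}\label{eq:T}
t^2\,\PP(\|X\|>t)\to0\qquad\text{as }t\to\infty\tag{T}
\end{equation}
(Theorem~\ref{thm:unique}). Table~\ref{tab} collects these results.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|p{5.2cm}|p{6.2cm}|}
\hline
&\textbf{(i) one optimum, so stable}&\textbf{(ii) several optima, so unstable}\\\hline
\textbf{negative result}&every well-posed problem violating \eqref{eq:T} (Example~\ref{ex:pareto}, Theorem~\ref{thm:unique})&a countable compact support (Example~\ref{ex:atomic}); densities with infinite variance (Example~\ref{ex:heavy})\\\hline
\textbf{positive result}&every distribution satisfying \eqref{eq:T} (Theorem~\ref{thm:unique})&finite variance, with a density, convex support, $d=1$, or quadratic growth (Corollary~\ref{cor:dichotomy})\\\hline
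\end{tabular}
\caption{The two halves of the conjectured dichotomy.}\label{tab}
\end{table}

The approach comes from \cite{BJZ}, where renormalization is used to pose the population problem under a first moment, and inconsistency is traced to outliers that capture a center. We use these ideas in three ways. Since $f_\cC$ grows only linearly, two moments suffice for the fluctuation theory, and the conjecture still makes sense when the variance is infinite. The expression of the excess distortion through cell masses and cell means reduces our counterexamples to exact computations. Finally, the capture of a center by an outlier shows that \eqref{eq:T} is necessary.

In practical terms, for a density with finite variance, the stability test asymptotically detects uniqueness of the optimum and nothing else. For heavy-tailed or singular data, its outcome need not reflect even that.

\subsection{Related literature}

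The closest works are \cite{BLP,BPS}, described above; see \cite{vL} for a survey. For bounded distributions, Rakhlin and Caponnetto \cite{RC} use Donsker classes to study the effect of replacing part of the sample, and locate a transition at $\sqrt n$ replaced points when there are several minimizers. Their minimizers are loss functions, so optimal sets with the same loss are not distinguished. The Gaussian mechanism behind Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:limit} is the same as theirs. A related limit theorem for the optimal empirical value is used in \cite{CCR} to test for uniqueness. Shamir and Tishby \cite{ST} study $\sqrt n\,\Inst_n$ at a unique regular optimum.

Our local expansion of $\bar D_n$ follows Pollard \cite{PollardCLT}. It is known that a singular Hessian slows down the convergence of the empirical centers \cite{SB}, and Radchenko \cite{Rad} analyzes a singular planar example with two optima. Our counterexamples turn this kind of flatness into a selection effect: one optimum gains so much from adapting to the sample that the other is asymptotically never chosen. The renormalized loss also appears in the finite-sample bounds of \cite{BDL,KKZ}.

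Two finer questions remain. We do not give a criterion for stability among the distributions that have both degeneracies of Theorem~\ref{thm:main}. Also, the density in Example~\ref{ex:heavy} is unbounded, and we have not tried to make it bounded or smooth.

\section{Preliminaries}\label{sec:prelim}

This section collects basic facts about optimal sets and about the fluctuations of $\bar D_n$. Proofs are in Appendix~\ref{app:prelim}.

\paragraph{Notation}
We always assume that $k\ge2$, that $\E\|X\|<\infty$, and that the support of $\mu$ has at least $k$ points. We write $\bar\mu_n$ for the empirical measure, $\mu f$ for $\int f\,d\mu$, and $\dH$ for the Hausdorff distance. The \emph{cells} of $\cC$ are the sets $\{x:q_\cC(x)=c\}$ for $c\in\cC$. The letter $K$ denotes a constant that does not depend on $n$ and may change between occurrences.

\subsection{Partitions and optimal sets}

If $\cC$ and $\cC'$ lie in the centered ball of radius $R$, then
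\begin{equation}\label{eq:lip}
|f_\cC(x)-f_{\cC'}(x)|\le2(R+\|x\|)\,\dH(\cC,\cC'),
\end{equation}
so $D$ is continuous. For a measurable partition $\sV=\{V_\ell\}$ into at most $k$ parts, put $m(V_\ell):=\E[X\mid X\in V_\ell]$, or $0$ if $V_\ell$ is null, and define
\[
D(\sV):=-\sum_\ell\mu(V_\ell)\|m(V_\ell)\|^2.
\]
For any points $c_\ell$, assigning $V_\ell$ to $c_\ell$ and completing the square gives
\begin{equation}\label{eq:partition}
D(\{c_\ell\}_\ell)\le D(\sV)+\sum_\ell\mu(V_\ell)\|c_\ell-m(V_\ell)\|^2,
\end{equation}
with equality if $c_\ell$ is a nearest center for every point of $V_\ell$. In particular $D(\sV)\ge D^*$. The same statements hold for $\bar\mu_n$. The next lemma is classical under finite variance \cite[Section~4]{GL}.

\begin{lemma}\label{lem:optimal}
Let $\cC\in\sM$.
\begin{itemize}
\item[(a)] The set $\cC$ has $k$ points, each cell has positive mass, and $\E[X\mid q_\cC(X)]=q_\cC(X)$. Almost every point has a unique nearest center, and $\E\|q_\cC(X)\|^2=-D^*$.
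\item[(b)] If $\cC_j\in\sC_k$ and $\dH(\cC_j,\cC)\to0$, then $\rho(\cC_j,\cC)\to0$.
\item[(c)] If $\cC'\in\sM$ and $\cC'\ne\cC$, then $\rho(\cC,\cC')>0$.
\end{itemize}
\end{lemma}

We call the population problem \emph{well posed} if $\sM\neq\varnothing$ and $D(\cC_j)\to D^*$ implies $\dH(\cC_j,\sM)\to0$. By \cite[Lemma~B.2]{BJZ}, we have $D^*>-\infty$ if and only if $\sup_t t^2\PP(\|X\|>t)<\infty$. As in \cite[Lemma~B.1]{BJZ}, if $Y\ge0$ satisfies $\PP(Y>t)\le rt^{-2}$ for all $t>0$, then every event $A$ satisfies
\begin{equation}\label{eq:weak}
\E[Y\one_A]\le\int_0^\infty\min\{\PP(A),\PP(Y>t)\}\,dt\le2\sqrt{r\,\PP(A)}.
\end{equation}

\begin{lemma}\label{lem:wellposed}
Under \eqref{eq:T}, and in particular under finite variance, the population problem is well posed and $\sM$ is compact.
\end{lemma}

\subsection{Fluctuations near an optimal set}

We use two standard facts about empirical processes.
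\begin{itemize}
\item[(E1)] The functions $f_\cC$ form a VC-subgraph class, and all possible cells form a VC class. Hence, for any law $\nu$ and any family of functions $f_\cC$ with envelope $F$, we have $\E\sup|(\bar\nu_n-\nu)f_\cC|\le K_{d,k}(\nu F^2/n)^{1/2}$. Also $\sup_V|\bar\mu_n(V)-\mu(V)|\to0$ in probability, the supremum being over all cells. See \cite[Section~2.6 and Theorem~2.14.1]{vdVW}.
\item[(E2)] Let $\Theta\subseteq\R^p$ be compact and contain $0$. Suppose that $g_0=0$ and $|g_\theta-g_{\theta'}|\le L\|\theta-\theta'\|$ on $\Theta$, where $\mu L^2<\infty$. Then $\theta\mapsto\sqrt n(\bar\mu_n-\mu)g_\theta$ converges in law, in the uniform norm, to a continuous centered Gaussian process, and
\[
\E\sup_{\theta\in\Theta}|(\bar\mu_n-\mu)g_\theta|\le K_p\operatorname{diam}(\Theta)\,(\mu L^2/n)^{1/2}.
\]
See \cite[Theorem~19.5, Example~19.7 and Corollary~19.35]{vdV}.
\end{itemize}

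Let $\cC=\{c_1,\ldots,c_k\}\in\sM$ have cells $V_1,\ldots,V_k$. For $h\in(\R^d)^k$, write $\cC+h:=\{c_\ell+h_\ell\}_\ell$, and let $\|h\|$ be the Euclidean norm. Every element of $\sC_k$ close to $\cC$ has this form with $h$ small. Define
\[
S_\cC(x):=\big((x-c_\ell)\one_{V_\ell}(x)\big)_{\ell\le k},\qquad Z_n(\cC):=\bar\mu_nS_\cC,
\]
and note that $\mu S_\cC=0$. Let $N_\delta(\cC)$ be the set of points whose distances to their two closest centers differ by at most $2\delta$.

\begin{lemma}\label{lem:local}
Let $\cC\in\sM$ and $0<\delta_0\le1$, and suppose that $\E[\|X\|^2\one\{X\in N_{\delta_0}(\cC)\}]<\infty$. Define $\Delta_n(h)$ by
\begin{equation}\label{eq:expansion}
\bar D_n(\cC+h)-\bar D_n(\cC)=D(\cC+h)-D^*-2\langle h,Z_n(\cC)\rangle+\Delta_n(h).
\end{equation}
\begin{itemize}
\item[(a)] For $\delta\le\delta_0$ we have $\E\sup_{\|h\|\le\delta}|\Delta_n(h)|\le\delta\,\omega(\delta)\,n^{-1/2}$, where $\omega$ is bounded and $\omega(\delta)\to0$ as $\delta\to0$.
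\item[(b)] If $D(\cC+h)-D^*\ge\kappa\|h\|^2$ for some $\kappa>0$ and all $\|h\|\le\delta_0$, then
\[
\min_{\|h\|\le\delta_0}\bar D_n(\cC+h)\ge\bar D_n(\cC)-\frac2\kappa\|Z_n(\cC)\|^2-o_\PP(1/n).
\]
\end{itemize}
\end{lemma}

\section{Population-level ties}\label{sec:pop}

How a sample chooses among several optimal sets depends on the way in which they are tied. In this section we isolate two degeneracies, give conditions that exclude them, and construct the distributions used in our counterexamples.

\begin{definition}
Two distinct optimal sets $\cC,\cC'$ are \emph{pointwise tied} if $f_\cC=f_{\cC'}$ holds $\mu$-almost everywhere. An optimal set $\cC$ is \emph{sharp} if $D(\cC+h)-D^*\ge\kappa\|h\|^2$ for some $\kappa>0$ and all small $h$, and \emph{flat} otherwise.
\end{definition}

For the four corners of a square, the two optimal sets are pointwise tied, and both are sharp.

\begin{lemma}\label{lem:ties}
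No two optimal sets are pointwise tied if every hyperplane is $\mu$-null, or if the support of $\mu$ is convex, or if $d=1$. If the support is finite, then every optimal set is sharp.
\end{lemma}

\begin{proof}
Suppose that $\cC$ and $\cC'$ are pointwise tied, and let $c\in\cC\setminus\cC'$. Almost every point in the cell of $c$ is equidistant from $c$ and from some point of $\cC'$. Since the cell has positive mass, so does one of finitely many hyperplanes.

If the support is convex, then it contains the centroid $c$. By continuity, $f_\cC=f_{\cC'}$ on the support, and evaluating at $c$ gives the contradiction $c\in\cC'$.

If $d=1$, we may take $c$ to be the smallest point of $\cC\triangle\cC'$, after exchanging the two sets if necessary. Since $c$ is the mean of its cell, there is a set of positive mass of points $x\le c$ whose unique nearest point in $\cC$ is $c$. Each point of $\cC'$ either lies to the right of $c$ or belongs to $\cC\setminus\{c\}$. Thus $f_{\cC'}(x)>f_\cC(x)$ for all these $x$, a contradiction.

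If the support is finite, then a small $h$ changes the assignment of no support point, so $D(\cC+h)-D^*=\sum_\ell\mu(V_\ell)\|h_\ell\|^2$.
\end{proof}

We now describe a family of laws for $X=(\xi,\eta)\in\R^2$. Put
\[
u_j:=2^{-j},\qquad\phi(u):=\tfrac12-\sqrt{\tfrac14-u^2},
\]
so that $\phi(u)-\phi(u)^2=u^2$. The parameters are an even integer $J$, numbers $0<\varepsilon_j\le u_j^3$ for $j\ge J$, a switch $\chi\in\{0,1\}$, and a random variable $\Xi\ge0$ with $t^2\PP(\Xi>t)\to0$. Define
\[
I_j:=\phi(u_j)+\varepsilon_j,\qquad t_j:=\frac{I_j-I_{j+2}}{u_j-u_{j+2}}=\frac54u_j+O(u_j^2),\qquad a_j:=\frac{1-2I_j}{1-2u_j}.
\]
Let $U$ be uniform on the unit disc and independent of $\Xi$. We let $\mu$ be the mixture of the following pieces, each of which occurs once for each $\sigma\in\{-1,1\}$:
\begin{equation}\label{eq:law}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{piece}&\text{mass}&\text{distributed as}\\\hline
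\text{inner, of index }j\ge J&\frac38u_j&t_j\big((-1)^j,\sigma\big)+\chi u_j^2U\\
\text{right outer}&\frac14-\frac12u_J&\big(a_J+\chi u_J(\Xi-\E\Xi)\big)(1,\sigma)+\chi u_JU\\
\text{left outer}&\frac14-\frac12u_{J+1}&a_{J+1}(-1,\sigma)+\chi u_JU
\end{array}
\end{equation}
For $\chi=0$ the support is countable and compact, and it lies on the diagonals $|\xi|=|\eta|$. For $\chi=1$ the law has a density. In both cases \eqref{eq:T} holds. Write $e_1,e_2$ for the standard basis, and set
\[
\cC_0:=\{e_1,-e_1\},\qquad\cC_1:=\{e_2,-e_2\}.
\]

\begin{example}\label{ex:pop}
Let $k=2$. For all sufficiently large $J$, depending only on the law of $\Xi$, the distribution \eqref{eq:law} has the following properties.
\begin{itemize}
\item[(a)] We have $\sM=\{\cC_0,\cC_1\}$, $D^*=-1$ and $\rho(\cC_0,\cC_1)=\frac12$.
\item[(b)] The outer pieces avoid $N_{1/4}(\cC_0)\cup N_{1/4}(\cC_1)$.
\item[(c)] There is $\kappa>0$ such that $D(\cC_1+h)-D^*\ge\kappa\|h\|^2$ for all $\|h\|\le\frac14$.
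\item[(d)] For each $j\ge J$ there is $h^{(j)}=(b_je_1,b_j'e_1)$ with $D(\cC_0+h^{(j)})-D^*\le5\varepsilon_j$, where both $b_j$ and $b_j'$ equal $2(-1)^ju_j+O(u_j^2)$.
\end{itemize}
\end{example}

Thus $\cC_1$ is sharp, while $\cC_0$ can be moved to the left or to the right, at every small scale, at almost no cost. The proof is in Appendix~\ref{app:pop}. The idea is that moving mass $u$ across a cut is free when its first moment about the cut equals $\phi(u)$. On each side of the vertical cut, the inner pieces almost reach this value, at alternate scales. On each side of the horizontal cut, the two sequences of scales are interleaved, which raises the first moment by a factor of about $10/9$.

\section{Empirical-level stability with one optimum}\label{sec:unique}

In this section we determine when implication (i) holds. It fails for the distribution that is used in \cite{BJZ} to show that the empirical centers need not converge almost surely.

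\begin{example}\label{ex:pareto}
Let $k=2$, and let $X$ be real and symmetric with $\PP(|X|\ge t)=t^{-2}$ for $t\ge1$. The problem is well posed and has the unique optimal set $\{-2,2\}$, but $k$-means clustering is not stable.
\end{example}

\begin{proof}
As computed in \cite[Example~3.1]{BJZ}, the partition obtained by cutting at $s$ has $D(\sV)=-4$ for $|s|\le1$, and $D(\sV)=-2s^2/(s^2-\frac12)$ otherwise. The trivial partition has $D(\sV)=0$. Along a minimizing sequence the cut therefore approaches $[-1,1]$, and then \eqref{eq:partition} forces the centers to converge to $\pm2$. Since \eqref{eq:T} fails, Theorem~\ref{thm:unique} below applies.
\end{proof}

We need a consistency statement, which is proved in Appendix~\ref{app:unique}.

\begin{proposition}\label{prop:consistency}
If the population problem is well posed, then $\liminf_n\PP(\dH(\bar\cC_n,\sM)<\gamma)>0$ for every $\gamma>0$. Under \eqref{eq:T}, we have $\dH(\bar\cC_n,\sM)\to0$ in probability.
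\end{proposition}

\begin{theorem}\label{thm:unique}
Suppose that $\sM=\{\cC^*\}$. If \eqref{eq:T} holds, then $k$-means clustering is stable. If the problem is well posed and \eqref{eq:T} fails, then it is not stable.
\end{theorem}

\begin{proof}
Under \eqref{eq:T}, Proposition~\ref{prop:consistency} and Lemma~\ref{lem:optimal}(b) give $\rho(\bar\cC_n,\cC^*)\to0$ in probability. Stability follows from the triangle inequality.

For the second claim, let $k\alpha$ be the smallest mass of a cell of $\cC^*$, and suppose that $\rho(\cC,\cC^*)<\alpha^2$. Each cell of $\cC^*$ meets some cell of $\cC$ in mass at least $\alpha$. Two cells of $\cC^*$ cannot do so with the same cell of $\cC$, since this would give $\rho(\cC,\cC^*)\ge\alpha^2$. Hence $\cC$ has $k$ cells, all of mass at least $\alpha$.

With probability tending to one, all cells of mass at least $\alpha$ have empirical mass at least $\alpha/2$, by (E1), and $\bar\mu_n\|x\|\le\E\|X\|+1$. On this event, $\rho(\bar\cC_n,\cC^*)<\alpha^2$ implies
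\[
\bar D_n(\bar\cC_n)\ge-\sum_{V}\frac{\|\bar\mu_n(x\one_V)\|^2}{\bar\mu_n(V)}\ge-\frac2\alpha(\E\|X\|+1)^2=:-M,
\]
where the sum is over the cells of $\bar\cC_n$. On the other hand, giving an observation its own center yields
\[
\bar D_n(\bar\cC_n)\le\bar D_n(\{0,X_i\})\le-\|X_i\|^2/n.
\]
Therefore
\[
\PP\big(\rho(\bar\cC_n,\cC^*)\ge\alpha^2\big)\ge\PP\Big(\max_{i\le n}\|X_i\|>\sqrt{Mn}\Big)-o(1).
\]
Since \eqref{eq:T} fails, there are $\beta>0$ and $s_j\to\infty$ with $\PP(\|X\|>s_j)\ge\beta s_j^{-2}$. Along $n_j=\lfloor s_j^2/M\rfloor$, the right side is at least $1-e^{-\beta/M}-o(1)$. By Proposition~\ref{prop:consistency} and Lemma~\ref{lem:optimal}(b), the independent event $\{\rho(\bar\cC_n',\cC^*)\le\alpha^2/2\}$ has probability bounded below for all large $n$. When both events occur, $\rho(\bar\cC_n,\bar\cC_n')\ge\alpha^2/2$. Thus $\limsup_n\Inst_n>0$.
\end{proof}

\section{Empirical-level instability with several optima}\label{sec:several}

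We now turn to implication (ii). We begin with two counterexamples, which are proved in Appendix~\ref{app:several}.

\begin{example}\label{ex:atomic}
Let $k=2$, and let $\mu$ be the law \eqref{eq:law} with $\chi=0$, $\varepsilon_j=u_j^3$ and $J$ large. Its support is countable and compact, and it has exactly two optimal sets $\cC_0,\cC_1$, with $\rho(\cC_0,\cC_1)=\frac12$. Nevertheless $\dH(\bar\cC_n,\cC_0)\to0$ in probability, so $k$-means clustering is stable.
\end{example}

\begin{example}\label{ex:heavy}
Let $k=2$, and let $T\ge0$ be any random variable with $\E T^2=\infty$. There is a law on $\R^2$ that has a density, satisfies \eqref{eq:T}, and makes $\|X\|$ stochastically smaller than $2+T$, with the following property. It has exactly two optimal sets $\cC_0,\cC_1$, with $\rho(\cC_0,\cC_1)=\frac12$, and $\dH(\bar\cC_n,\cC_0)\to0$ in probability. In particular, $k$-means clustering is stable.
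\end{example}

\begin{remark}
In both examples, the sample lowers its distortion by sliding $\cC_0$ to the left or to the right, whichever its fluctuations favor. In Example~\ref{ex:atomic} the tie is pointwise, so this gain only has to beat the gain of order $1/n$ that is available near $\cC_1$. In Example~\ref{ex:heavy} it must also beat the difference $\bar D_n(\cC_0)-\bar D_n(\cC_1)$, which has order $n^{-1/2}$. The heavy tail lies along the diagonals, so it amplifies the gain without affecting the order of this difference.
\end{remark}

Under finite variance, every counterexample must share the two degeneracies of Example~\ref{ex:atomic}.

\begin{theorem}\label{thm:main}
Suppose that $\E\|X\|^2<\infty$, that there are several optimal sets, and that $\liminf_n\Inst_n=0$. Then
\begin{itemize}
\item[(a)] every two optimal sets are pointwise tied, and
\item[(b)] some optimal set is flat.
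\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:wellposed} and Proposition~\ref{prop:consistency}, there is a subsequence along which $\Inst_n\to0$ and $\bar\cC_n$ converges in law to a random element $Y$ of the compact set $\sM$. We work along this subsequence. Let $Y'$ be an independent copy of $Y$. By Lemma~\ref{lem:optimal}(b), $\rho$ is continuous at each point of $\sM\times\sM$, so $\E\rho(Y,Y')=0$. By Lemma~\ref{lem:optimal}(c), $Y$ is almost surely equal to a fixed $\cC\in\sM$. Hence, with probability tending to one, $\bar\cC_n=\cC+h_n$, where $h_n\to0$ in probability. Let $\cC'\ne\cC$ be any other optimal set.

For (a), the central limit theorem gives $Z_n(\cC)=O_\PP(n^{-1/2})$, and Lemma~\ref{lem:local}(a) gives $\Delta_n(h_n)=o_\PP(n^{-1/2})$. By \eqref{eq:expansion},
\[
\bar D_n(\cC')\ge\bar D_n(\bar\cC_n)\ge\bar D_n(\cC)-o_\PP(n^{-1/2}).
\]
The function $f_{\cC'}-f_\cC$ has mean zero, and it is square integrable by \eqref{eq:lip}. So $\sqrt n(\bar D_n(\cC')-\bar D_n(\cC))$ converges to a centered Gaussian variable, which by the display is non-negative. Its variance is therefore zero, that is, $f_{\cC'}=f_\cC$ almost everywhere.

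For (b), suppose that $\cC$ is sharp, with constant $\kappa$. Moving the centers of $\cC'$ while keeping its cells gives
\[
\bar D_n(\cC'+h)\le\bar D_n(\cC')+\|h\|^2-2\langle h,Z_n(\cC')\rangle.
\]
Take $h=Z_n(\cC')$. By (a), $\bar D_n(\cC')=\bar D_n(\cC)$ almost surely, so Lemma~\ref{lem:local}(b) yields
\[
-\|Z_n(\cC')\|^2\ge\bar D_n(\bar\cC_n)-\bar D_n(\cC)\ge-\frac2\kappa\|Z_n(\cC)\|^2-o_\PP(1/n).
\]
The vector $\sqrt n(Z_n(\cC),Z_n(\cC'))$ converges to a centered Gaussian vector with the covariance of $W:=(S_\cC(X),S_{\cC'}(X))$. The support of this Gaussian vector is a linear subspace $\mathcal L$, namely the range of the covariance, and $W\in\mathcal L$ almost surely. The last display shows that
\begin{equation}\label{eq:subspace}
\|z'\|^2\le\frac2\kappa\|z\|^2\qquad\text{for all }(z,z')\in\mathcal L.
\end{equation}

Write $q=q_\cC(X)$ and $q'=q_{\cC'}(X)$. The conditional mean $\E[W\mid q]$ also lies in $\mathcal L$, and its first component vanishes by Lemma~\ref{lem:optimal}(a). By \eqref{eq:subspace}, $\E[S_{\cC'}(X)\mid q]=0$. The $k$ blocks of $S_{\cC'}(X)$ sum to $X-q'$, so
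\[
\E[q'\mid q]=\E[X\mid q]=q.
\]
It follows that $\E\|q'-q\|^2=\E\|q'\|^2-\E\|q\|^2=0$, because both terms equal $-D^*$. Since all cells have positive mass, $\cC'=\cC$, a contradiction.
\end{proof}

Theorem~\ref{thm:main}, Theorem~\ref{thm:unique} and Lemma~\ref{lem:ties} together give the conjectured dichotomy in the following cases.

\begin{corollary}\label{cor:dichotomy}
Suppose that $\E\|X\|^2<\infty$ and that at least one of the following holds:
\begin{itemize}
\item[(a)] every hyperplane is $\mu$-null, as is the case when $\mu$ has a density;
\item[(b)] the support of $\mu$ is convex;
\item[(c)] $d=1$;
\item[(d)] every optimal set is sharp, as is the case when the support is finite.
\end{itemize}
Then $k$-means clustering is stable if the optimal set is unique, and $\liminf_n\Inst_n>0$ otherwise.
\end{corollary}

In cases (a)--(c) the instability has a limit, which we can identify even if $\sM$ is infinite.

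\begin{theorem}\label{thm:limit}
Suppose that $\E\|X\|^2<\infty$ and that no two optimal sets are pointwise tied. Let $G$ be the continuous centered Gaussian process on $\sM$ with covariance $\operatorname{Cov}(f_\cC(X),f_{\cC'}(X))$. Then $G$ almost surely has a unique minimizer $Y$, the sets $\bar\cC_n$ converge in law to $Y$, and
\[
\Inst_n\to\E\rho(Y,Y'),
\]
where $Y'$ is an independent copy of $Y$. If there are several optimal sets, then $\PP(Y=\cC)\le\frac12$ for each of them.
\end{theorem}

\begin{proof}
Fix a closed ball whose interior contains the origin and all optimal sets, and let $\mathscr B$ be the compact collection of elements of $\sC_k$ inside it. Apply (E2) to ordered $k$-tuples of centers, using \eqref{eq:lip}. The processes $G_n(\cC):=\sqrt n(\bar\mu_n-\mu)f_\cC$ then converge in law, uniformly on $\mathscr B$, to a continuous extension of $G$.

By Proposition~\ref{prop:consistency}, $\bar\cC_n\in\mathscr B$ with probability tending to one, and every subsequence has a further subsequence along which $(G_n,\bar\cC_n)$ converges in law to some $(G,Y)$ with $Y\in\sM$. For all $\cC\in\sM$,
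\[
G_n(\bar\cC_n)\le\sqrt n\big(\bar D_n(\bar\cC_n)-D^*\big)\le\sqrt n\big(\bar D_n(\cC)-D^*\big)=G_n(\cC).
\]
Hence $Y$ minimizes $G$ over $\sM$. A continuous Gaussian process on a compact metric space, whose increments between distinct points all have positive variance, almost surely has only one minimizer \cite[Lemma~2.6]{KP}. This determines the law of $Y$, so the whole sequence converges. The limit of $\Inst_n$ follows from Lemma~\ref{lem:optimal}(b). Finally, $\PP(Y=\cC)\le\PP(G(\cC)\le G(\cC'))=\frac12$ for any other $\cC'\in\sM$.
\end{proof}

\appendix
\section{Deferred proofs}

\subsection{From Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:optimal}]
(a) Suppose that fewer than $k$ cells have positive mass. Deleting the centers of the null cells does not change $D$. Adding a support point outside the remaining set then strictly decreases $D$, which is impossible.

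By \eqref{eq:partition}, every partition that assigns each point to a nearest center satisfies $\E[(X-c_\ell)\one\{X\in V_\ell\}]=0$ for all $\ell$. This gives $\E[X\mid q_\cC(X)]=q_\cC(X)$ and $D^*=-\E\|q_\cC(X)\|^2$. Now let $A$ be the set of points for which two given centers $c\ne c'$ are both nearest. We may assign all of $A$ to $c$, or all of it to $c'$, keeping the rest of the partition fixed. Subtracting the resulting equations gives
\[
\E[(X-c)\one\{X\in A\}]=0=\E[(X-c')\one\{X\in A\}],
\]
so $\mu(A)=0$.

(b) For large $j$, the set $\cC_j$ has exactly one point near each of the $k$ points of $\cC$. Every $x$ with a unique nearest center in $\cC$ is eventually assigned to the corresponding point of $\cC_j$. Now apply (a) and dominated convergence.

(c) If $\rho(\cC,\cC')=0$, then no cell of either set meets two cells of the other in positive mass. So the partitions agree up to null sets, and hence their centroids agree.
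\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wellposed}]
Let $r:=\sup_tt^2\PP(\|X\|>t)$, and write $D_k^*$ for $D^*$. By \eqref{eq:weak}, $\mu(V)\|m(V)\|^2\le4r$ for every $V$, so $D_k^*$ is finite. Moreover, if $\mu(V)=p>0$, then
\[
\sqrt p\,\|m(V)\|\le\int_0^\infty\min\big\{1,\,p^{-1}\PP(\|X\|>s/\sqrt p)\big\}\,ds.
\]
The integrand is at most $\min\{1,rs^{-2}\}$, and by \eqref{eq:T} it tends to zero with $p$. Thus $\mu(V)\|m(V)\|^2\to0$ uniformly as $\mu(V)\to0$.

Since $D$ is continuous, it suffices to show that minimizing sequences are bounded. We use induction on $k$, starting from $k=1$, where $D(\{c\})=\|c-\E X\|^2-\|\E X\|^2$. For $k\ge2$, the problem with $k-1$ centers has a solution, and adding a new support point to it shows that $D_k^*<D_{k-1}^*$.

Let $\cC_j$ be a minimizing sequence. Let $\sV_j$ be the partition into its cells, padded with empty sets to have $k$ parts. By the equality case of \eqref{eq:partition}, $D(\sV_j)\to D_k^*$, and the sum in \eqref{eq:partition} tends to zero. Suppose that the smallest mass in $\sV_j$ tends to zero along a subsequence. Merging that part with a largest part then changes $D(\sV_j)$ by $o(1)$, by the first paragraph and the integrability of $X$. This gives the contradiction $D_{k-1}^*\le D_k^*$. So the masses are eventually bounded below. Hence the centroids are bounded, and so are the centers.
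\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
(a) We have $\Delta_n(h)=(\bar\mu_n-\mu)g_h$, where $g_h:=f_{\cC+h}-f_\cC+2\langle h,S_\cC\rangle$. If $\|h\|\le\delta$ and $x\in V_\ell\setminus N_\delta(\cC)$, then $c_\ell+h_\ell$ is still the nearest center to $x$, so $g_h(x)=\|h_\ell\|^2$. Together with \eqref{eq:lip}, this shows that $h\mapsto g_h(x)$ is Lipschitz on the ball of radius $\delta$, with constant
\[
L_\delta(x)=2\delta+K(1+\|x\|)\one\{x\in N_\delta(\cC)\}.
\]
As $\delta\to0$, the sets $N_\delta(\cC)$ decrease to a null set, by Lemma~\ref{lem:optimal}(a). Hence $\mu L_\delta^2\to0$, and (E2) gives the claim.

(b) Since $\frac\kappa2\|h\|^2-2\langle h,z\rangle\ge-\frac2\kappa\|z\|^2$, it suffices to show that, for each $\gamma>0$,
\[
\PP\Big(\sup_{\|h\|\le\delta_0}\big(|\Delta_n(h)|-\tfrac\kappa2\|h\|^2\big)>\frac\gamma n\Big)\to0.
\]
Put $r_s:=\min\{2^sn^{-1/2},\delta_0\}$ and $c:=\min\{\gamma,\kappa/8\}$. On the displayed event, take an $h$ that witnesses it, and the least integer $s\ge0$ with $\|h\|\le r_s$. Then $|\Delta_n(h)|\ge c4^s/n$. By (a) and Markov's inequality, the probability is at most $c^{-1}\sum_{s\ge0}2^{-s}\omega(r_s)$. This tends to zero by dominated convergence.
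\end{proof}

\subsection{From Section~\ref{sec:pop}}\label{app:pop}

\begin{proof}[Proof of Example~\ref{ex:pop}]
All estimates below are uniform in $\chi$ and in the sequence $(\varepsilon_j)$. For $J$ large, the pieces have disjoint supports and the following hold.
\begin{itemize}
\item On an inner piece of index $j$, both $|\xi|$ and $|\eta|$ lie in $[1.24u_j,1.26u_j]$, and $1.26u_J\le1/200$. In particular, the integral of $|\xi|$ or $|\eta|$ over any set of inner points is at most $1/200$.
\item On the outer pieces, $\min\{|\xi|,|\eta|\}\ge0.9$ and $\|x\|\le1.5\min\{|\xi|,|\eta|\}$.
\end{itemize}
The distances from $x$ to $e_1$ and to $-e_1$ differ by at least $2|\xi|/(\|x\|+1)$, which exceeds $\frac12$ on the outer pieces. The same holds for $\pm e_2$, and this proves (b).

Let $A_j$ be the union of the inner pieces with indices $j,j+2,j+4,\ldots$. It lies in the right half-plane for even $j$, and in the left half-plane for odd $j$. By telescoping,
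\begin{equation}\label{eq:Aj}
\mu(A_j)=u_j,\qquad\mu(|\xi|\one_{A_j})=\mu(|\eta|\one_{A_j})=I_j,\qquad\mu(\eta\one_{A_j})=0.
\end{equation}
By the choice of $a_J$ and $a_{J+1}$, each quadrant has mass $\frac14$ and conditional mean $(\pm1,\pm1)$. Thus $\E X=0$, $D(\cC_0)=D(\cC_1)=-1$ and $\rho(\cC_0,\cC_1)=\frac12$. Optimal sets exist by Lemma~\ref{lem:wellposed}.

\emph{Step 1: optimal sets are close to $\cC_0$ or $\cC_1$.}
Let $X^0\in\{-1,1\}^2$ be the vector of signs of $X$. By construction,
\[
\|X-X^0\|\le2\cdot\one\{X\text{ is inner}\}+Ku_J(1+\Xi),
\]
where $K$ depends only on $\E\Xi$. The Cauchy--Schwarz inequality and \eqref{eq:weak} give $\E[\|X-X^0\|\one_A]\le\beta_J\sqrt{\PP(A)}$ for every event $A$, where $\beta_J\to0$ as $J\to\infty$.

For a partition $\sV=\{V,V^c\}$, let $p(z):=\PP(X\in V\mid X^0=z)$ and $\bar p:=\E p(X^0)$. The quantity $\sqrt{-D(\sV)}$ is the $L^2$ norm of $\E[X\mid\one_V(X)]$. So the triangle inequality gives
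\[
\sqrt{-D(\sV)}\le\sqrt{\Psi(p)}+\sqrt2\,\beta_J,\qquad\text{where}\quad\Psi(p):=\frac{\|\E[X^0p(X^0)]\|^2}{\bar p(1-\bar p)}.
\]
The numerator of $\Psi$ is at most $2\min\{\bar p,1-\bar p\}^2$, so $\Psi$ is continuous on $[0,1]^4$ if we give it the value zero when $\bar p\in\{0,1\}$. By Bessel's inequality, the numerator is also at most $\operatorname{Var}p(X^0)\le\bar p(1-\bar p)$. Hence $\Psi\le1$, with equality only if $p$ is non-constant, affine and $\{0,1\}$-valued. Such a $p$ is the indicator of one of the four coordinate half-planes.

The partition of an optimal set has $-D(\sV)\ge1$. By compactness, its vector $p$ is within $o(1)$ of one of these four indicators as $J\to\infty$. Its centroids are then within $o(1)$ of $\cC_0$ or $\cC_1$. So, for large $J$, every optimal set has the form $\cC_0+h$ or $\cC_1+h$ with $\|h\|\le\frac14$.

\emph{Step 2: a formula for nearby partitions.}
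Let $\|h\|\le\frac14$, and let $\sV=\{V,V^c\}$ be the cells of $\cC_0+h$ or of $\cC_1+h$. Put $(\zeta,\zeta')=(\xi,\eta)$ in the first case, and $(\zeta,\zeta')=(\eta,\xi)$ in the second. By (b), we may label the cells so that
\[
A^+:=\{\zeta>0\}\setminus V\qquad\text{and}\qquad A^-:=\{\zeta<0\}\cap V
\]
consist of inner points, up to null sets. Define
\[
u:=\mu(A^+)-\mu(A^-),\qquad I:=\mu(|\zeta|\one_{A^+\cup A^-}),\qquad y:=\mu(\zeta'\one_{A^-})-\mu(\zeta'\one_{A^+}).
\]
Then $\mu(V)=\frac12-u$, $\mu(\zeta\one_V)=\frac12-I$ and $\mu(\zeta'\one_V)=y$. Since $\E X=0$, we have $-D(\sV)=\|\mu(x\one_V)\|^2/(\mu(V)\mu(V^c))$, and therefore
\begin{equation}\label{eq:formula}
D(\sV)+1=\frac{I-I^2-y^2-u^2}{\frac14-u^2}.
\end{equation}
This formula holds for any partition obtained by moving inner points across the cut.

\emph{Step 3: the neighborhood of $\cC_1$.}
Let $A$ be a set of inner points in the upper half-plane, of mass $v$. Given $v$, the integral over $A$ of the function equal to $\frac54u_j$ on the pieces of index $j$ is smallest when $A$ fills the pieces of largest index first. As a function of $v$, this minimum interpolates linearly between the nodes
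\[
\Big(\sum_{i\ge j}\tfrac38u_i,\ \sum_{i\ge j}\tfrac38u_i\cdot\tfrac54u_i\Big)=\big(\tfrac34u_j,\ \tfrac58u_j^2\big),\qquad j\ge J.
\]
The nodes lie on the convex curve $v\mapsto\frac{10}9v^2$, so
\[
\mu(|\eta|\one_A)\ge\frac{1.24}{1.25}\cdot\frac{10}9v^2\ge1.1v^2.
\]
The same holds in the lower half-plane. Hence $u^2\le I/1.1$ in \eqref{eq:formula}. Also $|y|\le2I$ and $I\le1/200$, so $D(\sV)+1\ge I/5$.

The squared distances from the centroids of $\sV$ to the corresponding points $\pm e_2$ are at most $K(I^2+y^2+u^2)\le KI$. Both cells have mass at least $\frac14$. Writing $c_1,c_2$ for the points of $\cC_1$, the equality case of \eqref{eq:partition} gives
\[
D(\cC_1+h)+1\ge\frac I5+\frac14\sum_{\ell=1}^2\|c_\ell+h_\ell-m(V_\ell)\|^2\ge\kappa\|h\|^2
\]
for an absolute constant $\kappa>0$.

\emph{Step 4: the neighborhood of $\cC_0$.}
For a set $A$ of inner points on one side of the vertical axis, write $v_A:=\mu(A)$, $I_A:=\mu(|\xi|\one_A)$, $y_A:=\mu(\eta\one_A)$ and
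\[
\Phi(A):=I_A-I_A^2-y_A^2-v_A^2.
\]
By \eqref{eq:Aj} and the identity $\phi(u)-\phi(u)^2=u^2$,
\begin{equation}\label{eq:PhiAj}
\Phi(A_j)=\varepsilon_j\big(1-2\phi(u_j)-\varepsilon_j\big)\in(0,\varepsilon_j].
\end{equation}
We claim that $\Phi(A)>0$ whenever $v_A>0$. Choose $i\ge J$ such that $A_i$ is on the same side as $A$ and $\frac58u_i\le v_A\le\frac52u_i$. This is possible because $u_{i+2}=u_i/4$. Then $\frac{13}8u_i\le v_A+u_i\le\frac72u_i$, and so
\[
v_A^2-u_i^2=(v_A+u_i)\big(\mu(A\setminus A_i)-\mu(A_i\setminus A)\big)\le\tfrac72u_i\,\mu(A\setminus A_i)-\tfrac{13}8u_i\,\mu(A_i\setminus A).
\]
We have $|\xi|\ge4.96u_i$ on $A\setminus A_i$, and $|\xi|\le1.26u_i$ on $A_i$. With $L:=\mu(|\xi|\one_{A\triangle A_i})$, it follows that
\[
(I_A-v_A^2)-(I_i-u_i^2)\ge\mu\Big(\big(|\xi|-\tfrac72u_i\big)\one_{A\setminus A_i}\Big)+\mu\Big(\big(\tfrac{13}8u_i-|\xi|\big)\one_{A_i\setminus A}\Big)\ge\frac L4.
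\]
On the other hand, $|I_A-I_i|\le L$ and $|y_A|=|y_A-y_{A_i}|\le2L$. Hence
\[
I_A^2-I_i^2+y_A^2\le L(I_A+I_i)+4L^2\le\frac L4.
\]
Thus $\Phi(A)\ge\Phi(A_i)>0$, as claimed.

The numerator in \eqref{eq:formula} equals
\[
\Phi(A^+)+\Phi(A^-)+2\big(v_{A^+}v_{A^-}+y_{A^+}y_{A^-}-I_{A^+}I_{A^-}\big).
\]
The last term is non-negative, because $I_A$ and $|y_A|$ are at most $v_A/2$. So $D(\sV)>-1$ unless $A^+$ and $A^-$ are both null. By \eqref{eq:partition}, $D(\cC_0+h)>-1$ whenever $0<\|h\|\le\frac14$. Together with Steps 1 and 3, this proves (a) and (c).

\emph{Step 5: cheap moves.}
Start from the vertical cut, and move $A_j$ to the other side. With $s=(-1)^j$, the new centroids are
\[
\frac{1-2I_j}{1-2su_j}\,e_1\qquad\text{and}\qquad-\frac{1-2I_j}{1+2su_j}\,e_1.
\]
They form a set $\cC_0+h^{(j)}$ of the required form. By \eqref{eq:partition}, \eqref{eq:formula} and \eqref{eq:PhiAj}, we have $D(\cC_0+h^{(j)})+1\le\varepsilon_j/(\frac14-u_j^2)\le5\varepsilon_j$. This proves (d).
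\end{proof}

\subsection{From Section~\ref{sec:unique}}\label{app:unique}

\begin{proof}[Proof of Proposition~\ref{prop:consistency}]
By Lemma~\ref{lem:wellposed}, the problem is well posed in both parts of the statement. In particular $D^*>-\infty$, so $\PP(\|X\|>t)\le rt^{-2}$ for some $r$ and all $t>0$.

Let $R:=k(\E\|X\|+1)$, and let $\mathscr K$ consist of the elements of $\sC_k$ that have a point of norm at most $R$. Some cell of $\bar\cC_n$ has empirical mass at least $1/k$, and its center is its empirical mean. Hence $\PP(\bar\cC_n\in\mathscr K)\to1$. For $\cC\in\mathscr K$,
\begin{equation}\label{eq:envelope}
-\|x\|^2\le f_\cC(x)\le R^2+2R\|x\|.
\end{equation}
Put $W_n:=\sup_{\cC\in\mathscr K}(D(\cC)-\bar D_n(\cC))$, which is non-negative since $\{0\}\in\mathscr K$. Comparing $\bar\cC_n$ with a fixed optimal set and using the law of large numbers gives $D(\bar\cC_n)\le D^*+W_n+o_\PP(1)$. By well-posedness, it suffices to show for every $\gamma>0$ that $\liminf_n\PP(W_n\le\gamma)>0$, and that this limit is one under \eqref{eq:T}.

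Fix $\epsilon>0$. Let $B_n$ be the centered ball of radius $\epsilon\sqrt n$, and let $\mathcal E_n$ be the event that $X_1,\ldots,X_n\in B_n$. Given $\mathcal E_n$, the sample is i.i.d.\ from $\nu_n:=\mu(\,\cdot\mid B_n)$. By the upper bound in \eqref{eq:envelope},
\[
\mu(B_n)\,\nu_nf_\cC\ge D(\cC)-\mu\big((R^2+2R\|x\|)\one_{B_n^c}\big).
\]
Since $D$ is bounded on $\mathscr K$, this gives $\nu_nf_\cC\ge D(\cC)-o(1)$ uniformly on $\mathscr K$. Moreover,
\[
\mu(\|x\|^4\one_{B_n})\le\int_0^{\epsilon\sqrt n}4t^3\cdot rt^{-2}\,dt=2r\epsilon^2n.
\]
Applying (E1) to $\nu_n$, with envelope $(R+\|x\|)^2$, we obtain $\limsup_n\E[W_n\mid\mathcal E_n]\le K\epsilon$, where $K$ does not depend on $\epsilon$. For $\epsilon<\gamma/K$, Markov's inequality yields
\[
\liminf_n\PP(W_n\le\gamma)\ge(1-K\epsilon/\gamma)\liminf_n\PP(\mathcal E_n).
\]
We always have $\liminf_n\PP(\mathcal E_n)\ge e^{-r/\epsilon^2}$, which proves the first claim. Under \eqref{eq:T}, we have $\PP(\mathcal E_n)\to1$ for every $\epsilon$, and letting $\epsilon\to0$ proves the second.
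\end{proof}

\subsection{From Section~\ref{sec:several}}\label{app:several}

We first derive two estimates that hold for every law \eqref{eq:law} with $J$ large. Since $f_{\cC_0}=1-2|\xi|$ and $f_{\cC_1}=1-2|\eta|$, parts (b) and (c) of Example~\ref{ex:pop} and Lemma~\ref{lem:local}(b) give
\begin{equation}\label{eq:nearC1}
\min_{\|h\|\le1/4}\bar D_n(\cC_1+h)-\bar D_n(\cC_0)\ge2\bar\mu_n(|\xi|-|\eta|)-\frac2\kappa\|Z_n(\cC_1)\|^2-o_\PP(1/n).
\end{equation}

Next, let $\Sigma_n:=\bar\mu_n(\xi-\operatorname{sgn}\xi)$ and $\Sigma_n^-:=\bar\mu_n((\xi+1)\one\{\xi<0\})$. Both have mean zero. The second is $O_\PP(n^{-1/2})$, since the left half of the support is bounded. For the moves of Example~\ref{ex:pop}(d),
\[
\langle h^{(i)},Z_n(\cC_0)\rangle=b_i\Sigma_n+(b_i'-b_i)\Sigma_n^-,\qquad b_i'-b_i=O(u_i^2).
\]
Let $j=j(n)\to\infty$ be deterministic. For large $n$, one of the two indices $i\in\{j,j+1\}$ satisfies $2b_i\Sigma_n\ge u_j|\Sigma_n|$. For both of them, Lemma~\ref{lem:local}(a) gives $\Delta_n(h^{(i)})=o_\PP(u_jn^{-1/2})$. So \eqref{eq:expansion} yields
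\begin{equation}\label{eq:nearC0}
\bar D_n(\bar\cC_n)-\bar D_n(\cC_0)\le5\max\{\varepsilon_j,\varepsilon_{j+1}\}-u_j|\Sigma_n|+o_\PP(u_jn^{-1/2}).
\end{equation}

By Proposition~\ref{prop:consistency}, $\bar\cC_n$ approaches $\{\cC_0,\cC_1\}$ in probability. It therefore suffices, in each example, to show that the right side of \eqref{eq:nearC0} is smaller than that of \eqref{eq:nearC1} with probability tending to one. This excludes the neighborhood of $\cC_1$, and stability then follows from Lemma~\ref{lem:optimal}(b).

\begin{proof}[Proof of Example~\ref{ex:atomic}]
Here $|\xi|=|\eta|$ and $X$ is bounded, so the right side of \eqref{eq:nearC1} is $O_\PP(1/n)$. Choose $j(n)$ so that $n^{-1/3}\le u_{j(n)}<2n^{-1/3}$. After multiplication by $n$, the right side of \eqref{eq:nearC0} is at most
\[
40-\sqrt n\,u_{j(n)}\big(\sqrt n\,|\Sigma_n|-o_\PP(1)\big).
\]
The variable $\xi-\operatorname{sgn}\xi$ is not constant, so $\sqrt n\,\Sigma_n$ converges to a non-degenerate Gaussian variable. Since $\sqrt n\,u_{j(n)}\to\infty$, the display tends to $-\infty$ in probability.
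\end{proof}

\begin{proof}[Proof of Example~\ref{ex:heavy}]
We first find $\Xi\ge0$, stochastically smaller than $T$, with $\E\Xi^2=\infty$ and $t^2\PP(\Xi>t)\to0$. If $t^2\PP(T>t)\to0$, take $\Xi=T$. Otherwise, choose $\beta>0$ and $s_i>0$ with $s_{i+1}\ge2s_i$ and $\PP(T>s_i)\ge\beta s_i^{-2}$. Let $\Xi=s_i$ with probability $\beta/(2is_i^2)$ for $i\ge1$, and $\Xi=0$ otherwise. Then $\E\Xi^2=\infty$ and $\PP(\Xi\ge s_i)\le\beta/(is_i^2)$, which gives the other two properties.

Take \eqref{eq:law} with this $\Xi$ and with $\chi=1$. Fix $J$ so large that Example~\ref{ex:pop} applies and $\|X\|\le2+\Xi$. It remains to choose $(\varepsilon_j)$.

For any choice, $|\xi|-|\eta|$ is bounded and has mean zero. Also $\E\|X\|^{4/3}<\infty$, so the Marcinkiewicz--Zygmund law of large numbers gives $Z_n(\cC_1)=o_\PP(n^{-1/4})$. Hence the right side of \eqref{eq:nearC1} is $O_\PP(n^{-1/2})$.

Let $\Xi_1,\Xi_2,\ldots$ be independent copies of $\Xi$. Esseen's concentration inequality \cite{Esseen} states that, for an absolute constant $K$ and all $\lambda>0$,
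\[
Q_m(\lambda):=\sup_{x\in\R}\PP\Big(x\le\sum_{i=1}^m\Xi_i\le x+\lambda\Big)\le\frac{K\lambda}{\sqrt{m\,\E\min\{(\Xi_1-\Xi_2)^2,\lambda^2\}}}.
\]
Since $\Xi$ has infinite variance, $Q_m(M\sqrt m)\to0$ for every fixed $M$.

The number of observations in the right outer pieces is binomial with parameters $n$ and $\frac12-u_J$. It is therefore at least $m:=\lceil n/4\rceil$ with probability tending to one. On that event, condition on all the randomness except the copies of $\Xi$ used by the first $m$ such observations. Then $n\Sigma_n$ is a constant plus $u_J$ times a sum of $m$ independent copies of $\Xi$. So, for each fixed $M$,
\[
\PP(\sqrt n\,|\Sigma_n|\le M)\le o(1)+Q_m(2M\sqrt n/u_J)\to0,
\]
and this bound does not depend on $(\varepsilon_j)$. Consequently there is a sequence $M_n\to\infty$, not depending on $(\varepsilon_j)$, such that $\PP(\sqrt n\,|\Sigma_n|\le M_n)\to0$.

Choose $j(n)\ge J$ tending to infinity so slowly that $u_{j(n)}M_n\to\infty$. For each $j$, only finitely many $n$ have $j(n)\le j$. We can therefore choose $0<\varepsilon_j\le u_j^3$ such that $\varepsilon_j\le1/n$ for all these $n$. After multiplication by $\sqrt n$, the right side of \eqref{eq:nearC0} is then, with probability tending to one, at most
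\[
5n^{-1/2}-u_{j(n)}M_n+o_\PP(1).
\]
This tends to $-\infty$ in probability, as required.
\end{proof}

\end{document}
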